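\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Conjugacy Classes of Projections with Scalar Expectation in Subfactors of Index Greater than Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N\subset M$ be an inclusion of II$_1$ factors of finite index $d$, and let $\PP_\alpha$ be the set of projections in $M$ whose conditional expectation onto $N$ is the scalar $\alpha$. Popa proved in 1989 that when $d\alpha(1-\alpha)<1$, any two elements of $\PP_\alpha$ are conjugate by a unitary of $N$. He asked whether this remains true for irreducible inclusions when $d\alpha(1-\alpha)>1$. We show that it fails for every such $\alpha$ and every irreducible, or just extremal, inclusion with separable predual. All conjugacy classes in $\PP_\alpha$ are meagre, and every finite dimensional unital $*$-subalgebra of $N$ is the commutant in $N$ of an element of $\PP_\alpha$.

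Now let $g\in M$ be any projection of trace $\alpha$, and let $r$ be the $2$-norm distance from its expectation to $\alpha$. The main step is to show that $g$ lies within a constant times $\sqrt r$ of $\PP_\alpha$ in the $4$-norm. The exponent of $r$ is best possible.
\end{abstract}

\section{Introduction}

Let $N\subset M$ be an inclusion of II$_1$ factors with finite Jones index $d=[M:N]$, see \cite{Jones}. We write $\tau$ for the normalised trace of $M$, $E:M\rightarrow N$ for the trace preserving conditional expectation and $\|x\|_p=\tau(|x|^p)^{1/p}$. The inclusion is irreducible if $N'\cap M=\C$. It is extremal if $[qMq:Nq]=d\,\tau(q)^2$ for every non-zero projection $q\in N'\cap M$, so that irreducible inclusions are extremal.

For $0\leq\alpha\leq1$ we define
\[\PP_\alpha=\PP_\alpha(N\subset M)=\{f\in M: f=f^*=f^2,\ E(f)=\alpha1\},\]
which is a complete metric space for $\|\cdot\|_2$. We call $f,f'\in\PP_\alpha$ conjugate if $f'=ufu^*$ for a unitary $u\in N$, and we write $N_f=\{f\}'\cap N$. The elements of $\PP_{1/d}$ are the Jones projections of the downward basic constructions, and they form one conjugacy class \cite{PP}. For other values of $\alpha$ one would like to know whether $\PP_\alpha$ is non-empty and, if so, whether it is again a single class.

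Both questions were studied by Popa in \cite{Popa89}. He found all $\alpha$ with $d\alpha(1-\alpha)\leq1$ for which $\PP_\alpha$ is non-empty, and proved that there is at most one class when $d\alpha(1-\alpha)<1$ (\cite{Popa89}, Theorems 5.1 and 5.2). The values satisfying
\begin{equation}d\alpha(1-\alpha)>1\label{middle}\end{equation}
form an open interval around $1/2$, which is non-empty exactly when $d>4$. On this interval the existence question has recently been settled for extremal inclusions. Bakshi and Guin \cite{BG} had realised some rational values for particular families, and C\'aceres (\cite{Caceres}, Theorem A) has shown that every value occurs.

The conjugacy question on the interval (\ref{middle}), for irreducible inclusions, is Problem 5.4.5 of \cite{Popa89}. It is listed as open in \cite{Caceres}, Remark 6.3. For special inclusions and special $\alpha$ a negative answer is easy to give, although we have not seen this recorded. Let $M=N\rtimes\Z/5\Z$ for an outer action, let $v$ be the canonical generator and let $q_j$ be its spectral projection for $e^{2\pi ij/5}$. Then $q_0+q_1$ and $q_0+q_2$ lie in $\PP_{2/5}$, and they are distinguished by the conjugacy invariant $\|E(fv^*)\|_2$. This invariant is the length of the component of $f$ in an $N$-subbimodule of $L^2(M)$. Such invariants give no information when $L^2(M)\ominus L^2(N)$ is irreducible, as it is for the subfactors with principal graph $A_\infty$, which exist at every index $d>4$ (see \cite{Popa93}).

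Here we answer the question for each inclusion and each $\alpha$. Suppose that $N\subset M$ is extremal, that $M$ has separable predual and that (\ref{middle}) holds. We prove that $N_f=\C$ for a comeagre set of $f\in\PP_\alpha$ (Theorem \ref{generic_theorem}), and that every conjugacy class is meagre (Theorem \ref{main_theorem}). In particular $\PP_\alpha$ is never a single class, and each of its non-empty open subsets meets continuum many classes. We also prove that $N_f$ can be any finite dimensional unital $*$-subalgebra of $N$, so that continuum many classes remain when all automorphisms of the inclusion are allowed (Theorem \ref{prescribed_theorem}).

Our method is to write down a projection $g$ whose expectation is nearly scalar and to correct it to an element $f$ of $\PP_\alpha$. Everything depends on the size of the correction, and we prove that one can achieve
\[\|f-g\|_4^2\leq K\,\|E(g)-\alpha\|_2\]
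with $K$ depending only on $d$ and $\alpha$. The idea of minimising a perturbation of $\|E(g)-\alpha\|_2$, and of measuring the second variation with the trace of Popa's symmetric enveloping algebra, is due to C\'aceres \cite{Caceres}. He uses a linear perturbation and compares the traces of spectral projections. We need the $4$-norm and the exact exponent above, so we use a quartic perturbation. We replace the comparison of spectral projections by an inequality obtained by normalising with the inverse square root of a regularised Gram operator.

There are three further sections. Section \ref{key} contains the correction theorem. In Section \ref{commutants} we use it to destroy any given projection of $N_f$ by a small change in $f$, and deduce that $N_f$ is generically trivial. In Section \ref{classes} we reduce the meagreness of conjugacy classes to a statement about an ultrapower, prove that statement in two separate cases, and draw the conclusions.

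\section{Key Results}\label{key}

From now on $N\subset M$ is extremal of index $d$ and $\alpha$ satisfies (\ref{middle}). Separability is not assumed unless we say so.

\begin{notation}\label{constants}
We put
\[\gamma=\sqrt{\alpha(1-\alpha)}-d^{-1/2},\qquad\theta=\gamma/100,\qquad K=16\,\theta^{-4}.\]
Thus $0<\gamma<1/2$, and $K>1$ depends continuously on $\alpha$. For self-adjoint $x$ we write $x_+$ for its positive part. We fix a free ultrafilter $\omega$ on $\mathbb N$, and keep the letters $\tau$ and $E$ for the trace and expectation of the ultrapower $N^\omega\subset M^\omega$.
\end{notation}

Recall that a contraction in $M^\omega$ is represented by a sequence of contractions, and a projection of trace $\alpha$ by a sequence of projections of trace $\alpha$. The following lemma is well known.

\begin{lemma}\label{permanence}
The inclusion $N^\omega\subset M^\omega$ is extremal of index $d$, and so is $pNp\subset pMp$ for every non-zero projection $p\in N$.
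\end{lemma}

\begin{proof}
For corners see \cite{Caceres}, Lemma 6.1. Passing to ultrapowers preserves the index (\cite{PP}, \S1), and this applies also to each $Nq\subset qMq$. It remains to see that $(N^\omega)'\cap M^\omega=N'\cap M$. Let $(x_n)$ commute with $N^\omega$ and let $x_n'$ be the expectation of $x_n$ onto $N'\cap M$. As $x_n'$ lies in the closed convex hull of the conjugates of $x_n$ by unitaries of $N$, there are unitaries $u_n\in N$ with $\|x_n-x_n'\|_2\leq2\|x_n-u_nx_nu_n^*\|_2$. Hence $(x_n)=(x_n')$, which lies in $N'\cap M$ because this algebra is finite dimensional.
\end{proof}

Let $M$ act on $L^2(M)$ on the left, let $y^{\op}$ be right multiplication by $y\in M$ and let $e$ be the orthogonal projection onto $L^2(N)$. Then $e$ commutes with $y$ and $y^{\op}$ for $y\in N$. We use extremality through the following result of Popa (\cite{Popa99}, Theorem 2.1; for the form stated here see \cite{Caceres}, Theorem 2.5 and Lemma 3.1). The C$^*$-algebra generated on $L^2(M)$ by $M$, $M^{\op}$ and $e$ has a tracial state $\varphi$, and
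\begin{equation}\varphi(xy^{\op})=\tau(x)\tau(y)\quad(x,y\in M),\qquad\varphi(xy^{\op}e)=d^{-1}\tau(x)\tau(y)\quad(x,y\in N).\label{trace}\end{equation}
Let $\cS$ be the von Neumann algebra generated in the GNS representation of $\varphi$, on which $\varphi$ is a faithful normal trace. We denote operators and their images in $\cS$ by the same letters. Operator inequalities on $L^2(M)$ pass to $\cS$, and $\|\cdot\|_2$ on $\cS$ refers to $\varphi$.

The next lemma holds in any von Neumann algebra with a faithful normal tracial state and for any projection $e$.

\begin{lemma}\label{gram_lemma}
Let $P\in\cS$ be a projection, let $A\in\cS$ be self-adjoint and commute with $e$, and let $L\in\cS$ be positive and invertible. Put $C=(1-P)AP$. If $PAP\leq P(e+L)P$, then
\[\|A_+P\|_2\leq\|A_+e\|_2+6\,\|L\|_2^{1/2}\|A\|_2^{1/2}+3\,\|CL^{-1/2}\|_2+\sqrt2\,\|C\|_2.\]
\end{lemma}

\begin{proof}
Let $D=(PAP)_+$ and $A'=A-C-C^*$. Then $A'$ commutes with $P$ and $D=A'_+P$. The map $x\mapsto x_+$ is the nearest point projection onto the positive cone, so it is contractive for $\|\cdot\|_2$. Therefore $\|A_+P\|_2\leq\|D\|_2+\sqrt2\|C\|_2$, and it is enough to prove
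\begin{equation}\|D\|_2\leq\|A_+e\|_2+3\varepsilon,\qquad\text{where}\quad\varepsilon=2\|L\|_2^{1/2}\|A\|_2^{1/2}+\|CL^{-1/2}\|_2.\label{goal}\end{equation}

We may assume $D\neq0$. Let $R\leq P$ be the support of $D$, so that $RAR=D$ and $AR=D+CR$. The Gram operator of $eR$ is $ReR$, and we regularise it to
\[G=R(e+2L)R.\]
This is invertible in $R\cS R$, and powers of $G$ are taken in that algebra. We have $G\geq ReR$ and $G\geq RLR$, and the hypothesis gives $G\geq D$. Hence
\[V=eG^{-1/2},\qquad L^{1/2}G^{-1/2},\qquad D^{1/2}G^{-1/2}\]
are all contractions. Let $Y=V^*AV$ and $X=G^{1/2}DG^{-1/2}$. Using $eAe=eA$ and $ReR=G-2RLR$ we find
\[Y=G^{-1/2}e(D+CR)G^{-1/2}=X-2\,G^{-1/2}LDG^{-1/2}+V^*CG^{-1/2}.\]
The second term on the right has $2$-norm at most
\[2\|L^{1/2}D^{1/2}\|_2=2\varphi(LD)^{1/2}\leq2\|L\|_2^{1/2}\|A\|_2^{1/2},\]
and the third has $2$-norm at most $\|CL^{-1/2}\|_2$. So $\|X-Y\|_2\leq\varepsilon$ and, since $Y$ is self-adjoint, $\|X-X^*\|_2\leq2\varepsilon$.

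The map $\Theta:Z\mapsto G^{1/2}ZG^{-1/2}$ is a positive invertible operator on the Hilbert space $L^2(R\cS R)$, with $X=\Theta D$ and $X^*=\Theta^{-1}D$. As $|\lambda-1|\leq|\lambda-\lambda^{-1}|$ for $\lambda>0$, the spectral theorem gives $\|X-D\|_2\leq\|X-X^*\|_2$. Thus $\|D-Y\|_2\leq3\varepsilon$. Finally $D\geq0$ and $Y\leq V^*A_+eV$, so
\[\|D\|_2^2\leq\varphi(DY)+3\varepsilon\|D\|_2\leq\|D\|_2\,(\|A_+e\|_2+3\varepsilon),\]
which is (\ref{goal}).
\end{proof}

\begin{notation}\label{g_notation}
To a projection $g\in M$ of trace $\alpha$ we associate
\[a=E(g),\qquad r=\|a-\alpha\|_2,\qquad A=a-a^{\op},\qquad P=g\,(1-g)^{\op}.\]
Here $A$ commutes with $e$, and $P$ is the projection onto the closure of $gM(1-g)$.
\end{notation}

\begin{lemma}\label{trace_lemma}
We have $\|A\|_2=\sqrt2\,r$ and $\|A_+P\|_2-\|A_+e\|_2\geq\gamma r$.
\end{lemma}

\begin{proof}
Let $\mu$ be the spectral distribution of $a$. It is a probability measure on $[0,1]$ with mean $\alpha$ and variance $r^2$. Since $\tau(ga^m)=\tau(a^{m+1})$, it follows from (\ref{trace}), first for polynomials and then for all continuous $\psi$, that
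\begin{align*}
\varphi(\psi(A))=d\,\varphi(\psi(A)e)&=\iint\psi(\lambda-\lambda')\,d\mu(\lambda)d\mu(\lambda'),\\
\varphi(\psi(A)P)&=\iint\lambda(1-\lambda')\,\psi(\lambda-\lambda')\,d\mu(\lambda)d\mu(\lambda').
\end{align*}
The first line gives $\|A\|_2^2=2r^2$ and, by symmetry, $\|A_+\|_2^2=r^2$ and $\|A_+e\|_2^2=r^2/d$. The function $(\lambda-\lambda')_+^2$ increases with $\lambda$ and with $1-\lambda'$, and two increasing functions of one random variable have non-negative covariance. Applying this in $\lambda$ and then in $\lambda'$, the second line gives $\|A_+P\|_2^2\geq\alpha(1-\alpha)r^2$.
\end{proof}

We shall move projections in the following way. If $g$ is a projection and $x\in gM(1-g)$, then expanding the exponentials gives, in operator norm,
\begin{equation}\exp(x^*-x)\,g\,\exp(x-x^*)=g+(x+x^*)+(x^*x-xx^*)+O(\|x\|^3).\label{rotation}\end{equation}

\begin{lemma}\label{minimiser_lemma}
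Let $g_0\in M$ be a projection of trace $\alpha$ and let $r_0=\|E(g_0)-\alpha\|_2$. Suppose that $g$ minimises
\[J(g)=\|E(g)-\alpha\|_2^2+\theta^8\|g-g_0\|_4^4\]
among the projections of trace $\alpha$ in $M$. Then
\[\|g-g_0\|_4^2\leq\theta^{-4}r_0\qquad\text{and}\qquad\|E(g)-\alpha\|_2\leq\tfrac{23}{100}\,r_0.\]
\end{lemma}

\begin{proof}
We use Notation \ref{g_notation} and put $\eta=g-g_0$. As a difference of two projections, $\eta$ is a self-adjoint contraction whose square commutes with $g$. From $J(g)\leq J(g_0)=r_0^2$ we get
\begin{equation}r\leq r_0\qquad\text{and}\qquad\tau(\eta^4)\leq\theta^{-8}r_0^2,\label{apriori}\end{equation}
and the second of these is the first assertion.

Let $x\in gM(1-g)$, $\xi=x+x^*$ and $\zeta=x^*x-xx^*$. Applying (\ref{rotation}) to $sx$, with $s$ real, gives projections $g_s=g+s\xi+s^2\zeta+O(s^3)$. The coefficient of $s$ in $J(g_s)$ is $2\tau((a+2\theta^8\eta^3)\xi)$. It vanishes for all $x$, so the element $c=(1-g)ag$ equals $-2\theta^8(1-g)\eta^3g$. As $\eta^6$ commutes with $g$, this gives
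\begin{equation}c^*c\leq4\theta^{16}\eta^6\qquad\text{and}\qquad cc^*\leq4\theta^{16}\eta^6.\label{first}\end{equation}
The coefficient of $s^2$ is non-negative, that is,
\[0\leq\|E(\xi)\|_2^2+2\tau(a\zeta)+\theta^8\big(4\tau(\eta^3\zeta)+4\tau(\eta^2\xi^2)+2\tau(\eta\xi\eta\xi)\big).\]
We have $\xi^2=xx^*+x^*x$ and $-\eta^2\leq\eta^3\leq\eta^2$, so $\tau(\eta^3\zeta)\leq\tau(\eta^2\xi^2)$. Also $\tau(\eta\xi\eta\xi)\leq\tau(\eta^2\xi^2)$ by the Cauchy--Schwarz inequality. Replacing $x$ by $ix$ does not change $\zeta$ or $\xi^2$, and the mean of the two values of $\|E(\xi)\|_2^2$ is $2\|E(x)\|_2^2$. Therefore
\[\tau(axx^*)-\tau(ax^*x)\leq\|E(x)\|_2^2+5\theta^8\,\tau\big(\eta^2(xx^*+x^*x)\big).\]
Since $5\theta^8\leq\theta^6$, it follows that $PAP\leq P(e+L)P$, where
\[L=\theta^6\big(\eta^2+(\eta^2)^{\op}\big)+\varepsilon\]
and $\varepsilon>0$ is arbitrary.

We now estimate the terms in Lemma \ref{gram_lemma}. For $x\in gM(1-g)$ we have $(1-P)Ax=cx-xc$, so $C=(c-c^{\op})P$. By (\ref{trace}), (\ref{apriori}) and (\ref{first}),
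\[\|L\|_2\leq2\theta^2r_0+\varepsilon\qquad\text{and}\qquad\|C\|_2\leq2\|c\|_2\leq4\theta^4r_0.\]
The operator $L$ commutes with $\eta$ and dominates $\theta^6\eta^2$, so
\[\|cL^{-1/2}\|_2^2\leq4\theta^{16}\varphi(\eta^6L^{-1})\leq4\theta^{10}\tau(\eta^4)\leq4\theta^2r_0^2.\]
The same bound holds for $c^{\op}$, because $(c^{\op})^*c^{\op}=(cc^*)^{\op}$. As $L$ commutes with $P$ we obtain $\|CL^{-1/2}\|_2\leq4\theta r_0$. Combining Lemmas \ref{gram_lemma} and \ref{trace_lemma} and letting $\varepsilon\rightarrow0$,
\[\gamma r\leq\big(6\,(2\sqrt2)^{1/2}\,\theta+12\,\theta+4\sqrt2\,\theta^4\big)r_0\leq23\,\theta r_0.\]
Since $\gamma=100\,\theta$, this is the second assertion.
\end{proof}

\begin{theorem}\label{correction_theorem}
Let $N\subset M$ be extremal of index $d$ and let $d\alpha(1-\alpha)>1$. For every projection $g\in M$ of trace $\alpha$ there exists $f\in\PP_\alpha$ with
\[\|f-g\|_4^2\leq K\,\|E(g)-\alpha\|_2.\]
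\end{theorem}

\begin{proof}
Put $g_0=g$ and $r_0=\|E(g_0)-\alpha\|_2$. We may assume $r_0>0$. Choose projections $h_n\in M$ of trace $\alpha$ such that $J(h_n)$ tends to the infimum of the function $J$ of Lemma \ref{minimiser_lemma}. Projections of trace $\alpha$ lift from $M^\omega$, so $(h_n)$ minimises $J$ in $M^\omega$. By Lemma \ref{permanence} we can apply Lemma \ref{minimiser_lemma} to $N^\omega\subset M^\omega$. Hence a suitable term $g_1=h_n$ satisfies
\[\|g_1-g_0\|_4\leq2\theta^{-2}r_0^{1/2}\qquad\text{and}\qquad\|E(g_1)-\alpha\|_2\leq r_0/4.\]
We repeat this step, taking $g_{k+1}=g_k$ if $E(g_k)=\alpha$. We obtain projections $g_k$ with $\|E(g_k)-\alpha\|_2\leq4^{-k}r_0$ and $\|g_{k+1}-g_k\|_4\leq2^{1-k}\theta^{-2}r_0^{1/2}$. They converge in $\|\cdot\|_2$, and so in $\|\cdot\|_4$, to a projection $f$. Then $E(f)=\alpha$ and $\|f-g\|_4\leq4\theta^{-2}r_0^{1/2}$.
\end{proof}

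In particular $\PP_\alpha$ is non-empty, as was first proved in \cite{Caceres}.

\section{Relative Commutants}\label{commutants}

In this section we show that $N_f=\C$ for generic $f\in\PP_\alpha$. Distances are measured in $\|\cdot\|_2$. We start with an inequality for pairs of projections. The algebraic identities behind it are classical, see for example \cite{ASS}.

\begin{lemma}\label{pair_lemma}
Let $f,g\in M$ be projections and let $z,w\in M$ be contractions with $zg=gz$ and $wf=fw$. Then
\[|\tau((z+w)(g-f))|\leq\big(\|z-w\|_2+2\|g-f\|_2\big)\,\|g-f\|_4^2.\]
\end{lemma}

\begin{proof}
Let $\eta=g-f$. Multiplying out gives $g\eta g=g\eta^2$ and $(1-g)\eta(1-g)=-(1-g)\eta^2$. As $z$ commutes with $g$, only these two corners of $\eta$ contribute to $\tau(z\eta)$, so
\begin{equation}\tau(z\eta)=\tau(z(2g-1)\eta^2).\label{pair}\end{equation}
Exchanging $f$ and $g$ gives $\tau(w\eta)=-\tau(w(2f-1)\eta^2)$. We add the two equations, write
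\[z(2g-1)-w(2f-1)=(z-w)(2g-1)+2w\eta\]
and apply the Cauchy--Schwarz inequality, noting that $\|\eta^2\|_2=\|\eta\|_4^2$.
\end{proof}

Suppose $f$ commutes with a projection $p\in N$. We shall move a little of the trace of $f$ from under $1-p$ to under $p$, and then correct. Lemma \ref{pair_lemma} shows that the corrected projection cannot commute with any element of $N$ close to $p$.

\begin{proposition}\label{breaking_prop}
Let $f\in\PP_\alpha$, let $p\in N_f$ be a projection other than $0$ and $1$, and put $\sigma=\|p-\tau(p)\|_2$. There exist $f'\in\PP_\alpha$ arbitrarily close to $f$ with
\[\dist(p,N_{f'})\geq\sigma/K.\]
\end{proposition}

\begin{proof}
Let $p_1=p$ and $p_2=1-p$. For small $\delta>0$ the numbers
\[\alpha_1=\alpha+\delta(1-\tau(p))\qquad\text{and}\qquad\alpha_2=\alpha-\delta\tau(p)\]
satisfy (\ref{middle}). The projection $fp_i$ has expectation $\alpha p_i$. We enlarge or shrink it to a projection $h_i\leq p_i$ of trace $\alpha_i\tau(p_i)$. As $\delta\rightarrow0$ we have $h_i\rightarrow fp_i$, and so $\|E(h_i)-\alpha_ip_i\|_2\rightarrow0$. We apply Theorem \ref{correction_theorem} to $p_iNp_i\subset p_iMp_i$ and $\alpha_i$, noting that the constants stay bounded. This gives projections $g_i\leq p_i$ with $E(g_i)=\alpha_ip_i$ and $g_i\rightarrow fp_i$. Their sum $g$ is a projection which commutes with $p$, tends to $f$ and satisfies
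\begin{equation}E(g)=\alpha+\delta(p-\tau(p)).\label{tilt}\end{equation}
In particular $\tau(g)=\alpha$. By Theorem \ref{correction_theorem} there is $f'\in\PP_\alpha$ with $\|g-f'\|_4^2\leq K\delta\sigma$, and then $f'\rightarrow f$.

Let $w$ be the conditional expectation of $p$ onto $N_{f'}$ and let $\rho=\|p-w\|_2=\dist(p,N_{f'})$. Since $p+w\in N$, Equation (\ref{tilt}) gives
\[\tau((p+w)(g-f'))=\delta\,\tau\big((p+w)(p-\tau(p))\big)\geq\delta\sigma(2\sigma-\rho).\]
By Lemma \ref{pair_lemma} the left hand side is at most $(\rho+2\|g-f'\|_2)K\delta\sigma$. Therefore
\[(K+1)\rho\geq2\sigma-2K\|g-f'\|_2.\]
The last term tends to $0$ with $\delta$, and $2/(K+1)>1/K$. So $\rho\geq\sigma/K$ for all small $\delta$.
\end{proof}

\begin{lemma}\label{lsc_lemma}
For $y\in N$, the function $f\mapsto\dist(y,N_f)$ is lower semicontinuous on $\PP_\alpha$.
\end{lemma}

\begin{proof}
Let $f_n\rightarrow f$, and suppose that $\dist(y,N_{f_n})$ converges. Let $y_n$ be the expectation of $y$ onto $N_{f_n}$. Then $\|y_n\|\leq\|y\|$, so a subsequence converges weakly in $L^2(N)$ to some $y'\in N$. We have $\|y_nf-fy_n\|_2\leq2\|y\|\,\|f-f_n\|_2\rightarrow0$, hence $y'\in N_f$. Finally $\|y-y'\|_2\leq\lim\|y-y_n\|_2$.
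\end{proof}

\begin{theorem}\label{generic_theorem}
Let $N\subset M$ be extremal of index $d$, with separable predual, and let $d\alpha(1-\alpha)>1$. Then $\{f\in\PP_\alpha:N_f=\C\}$ is comeagre in $\PP_\alpha$.
\end{theorem}

\begin{proof}
A real lower semicontinuous function on a complete metric space is continuous at the points of a dense $G_\delta$ set. So there is a dense $G_\delta$ set of points $f$ at which the functions of Lemma \ref{lsc_lemma} are continuous for all $y$ in a countable dense subset of $N$. As $\dist(y,N_f)$ is $1$-Lipschitz in $y$, they are continuous at such a point for all $y\in N$. If $N_f$ contained a projection $p\neq0,1$, then Proposition \ref{breaking_prop} would contradict continuity for $y=p$. Hence $N_f=\C$.
\end{proof}

\begin{remark}
The exponent in Theorem \ref{correction_theorem} cannot be improved for any inclusion, even in the $2$-norm. Take any projection $p\neq0,1$ in $N$. Working in the two corners we find, for small $\delta$, a projection $g$ which commutes with $p$ and satisfies (\ref{tilt}). For every $f\in\PP_\alpha$, Equation (\ref{pair}) with $z=p$ gives $\|g-f\|_2^2\geq\delta\sigma^2=\sigma\|E(g)-\alpha\|_2$.
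\end{remark}

\section{Conjugacy Classes}\label{classes}

In this section $M$ has separable predual, so that $\PP_\alpha$ and the unitary group of $N$ are Polish spaces. We write $\PP_\alpha^\omega=\PP_\alpha(N^\omega\subset M^\omega)$. Theorem \ref{correction_theorem} and Proposition \ref{breaking_prop} did not require separability, so they apply to $\PP_\alpha^\omega$ with the same constant $K$.

\subsection{Reduction to the Ultrapower}

We call $f\in\PP_\alpha$ \emph{rigid} if for every $\rho>0$ there is $\varepsilon>0$ with the following property: each $f'\in\PP_\alpha^\omega$ with $\|f'-f\|_2<\varepsilon$ equals $ufu^*$ for a unitary $u\in N^\omega$ with $\|u-1\|_2\leq\rho$.

\begin{lemma}\label{reduction_lemma}
If the conjugacy class of $f$ is not meagre in $\PP_\alpha$, then $f$ is rigid.
\end{lemma}

\begin{proof}
We begin with the category argument of Effros \cite{Effros}. Let $O_\rho$ be the set of all $ufu^*$ with $u\in N$ unitary and $\|u-1\|_2<\rho$. The class of $f$ is covered by countably many conjugates of $O_{\rho/2}$, so the closure of $O_{\rho/2}$ contains a non-empty open set $W$. Choose a unitary $v\in N$ with $\|v-1\|_2<\rho/2$ and $vfv^*\in W$. Then $v^*Wv$ is a neighbourhood of $f$ contained in the closure of $O_\rho$. Let $\varepsilon$ be the radius of a ball around $f$ inside this neighbourhood.

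Now let $f'\in\PP_\alpha^\omega$ with $\|f'-f\|_2<\varepsilon$. We represent $f'$ by projections $f_n$ of trace $\alpha$. Then $\|E(f_n)-\alpha\|_2\rightarrow0$ along $\omega$, so by Theorem \ref{correction_theorem} we may take $f_n\in\PP_\alpha$. We may also assume $\|f_n-f\|_2<\varepsilon$ for all $n$. There are then unitaries $u_n\in N$ with $\|u_n-1\|_2<\rho$ and $\|u_nfu_n^*-f_n\|_2<1/n$, and $u=(u_n)$ is as required.
\end{proof}

It remains to show that no $f$ is rigid. The argument depends on whether or not the algebra $\{f\}'\cap N^\omega$ is trivial.

\subsection{Non-Trivial Commutant in the Ultrapower}

\begin{proposition}\label{case_one}
If $\{f\}'\cap N^\omega\neq\C$, then $f$ is not rigid.
\end{proposition}

\begin{proof}
Let $p\neq0,1$ be a projection in $\{f\}'\cap N^\omega$ and let $\sigma=\|p-\tau(p)\|_2$. Proposition \ref{breaking_prop} gives $f'\in\PP_\alpha^\omega$, arbitrarily close to $f$, such that $p$ has distance at least $\sigma/K$ from $\{f'\}'\cap N^\omega$. If $f'=ufu^*$ with $u\in N^\omega$ unitary, then $upu^*$ lies in this algebra, and so $2\|u-1\|_2\geq\sigma/K$.
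\end{proof}

\subsection{Trivial Commutant in the Ultrapower}

In this case we move $f$ in a direction orthogonal to its conjugacy class. We find the direction by combining an extreme point argument of Lyapunov type (compare \cite{AA}) with the dimension bound of \cite{Caceres}, Lemma 3.2, whose short proof we include.

\begin{lemma}\label{direction_lemma}
For every $f\in\PP_\alpha$ there is a non-zero $x\in fM^\omega(1-f)$ with $E(x)=0$.
\end{lemma}

\begin{proof}
Fix $n\geq1$ and consider $\|x\|_2^2-n\|E(x)\|_2^2$ on the unit ball of $fM(1-f)$. A maximising sequence defines an element $x$ which maximises the same function on the unit ball of $fM^\omega(1-f)$. Comparison with $0$ gives $\|E(x)\|_2^2\leq1/n$. Let $\chi$ be the indicator function of $(1/4,1]$ and put
\[q=f-\chi(xx^*),\qquad q'=1-f-\chi(x^*x),\qquad m=\tau(\chi(xx^*))=\tau(\chi(x^*x)).\]
Then $qx=xq'$ has norm at most $1/2$, and $m\leq4\|x\|_2^2$. If $y\in qM^\omega q'$ and $\|y\|\leq1/2$, then $x+y$ and $x-y$ are both contractions. Maximality and the parallelogram law give $\|y\|_2^2\leq n\|E(y)\|_2^2$, and by homogeneity this holds on all of $qM^\omega q'$.

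We now work in the algebra $\cS$ of the inclusion $N^\omega\subset M^\omega$. The projection $Q=q\,(q')^{\op}$ satisfies $Q\leq nQeQ$, so $QeQ$ is invertible in $Q\cS Q$. The element $V=e(QeQ)^{-1/2}$ has $V^*V=Q$ and $VV^*\leq e$. By (\ref{trace}),
\[d^{-1}\geq\tau(q)\tau(q')=(\alpha-m)(1-\alpha-m)\geq\alpha(1-\alpha)-4\|x\|_2^2.\]
Some term $x_n$ of the maximising sequence therefore satisfies
\[\|E(x_n)\|_2^2\leq2/n\qquad\text{and}\qquad8\|x_n\|_2^2\geq\alpha(1-\alpha)-d^{-1}>0.\]
The element $(x_n)$ of $M^\omega$ has the required properties.
\end{proof}

\begin{proposition}\label{case_two}
If $\{f\}'\cap N^\omega=\C$, then $f$ is not rigid.
\end{proposition}

\begin{proof}
Let $x$ be as in Lemma \ref{direction_lemma} and choose $\beta>0$ with $K\beta<\|x\|_2^2$. The map
\[\Delta:y\mapsto E\big(fy(1-f)+(1-f)yf\big)\]
is a bounded positive operator on $L^2(N^\omega)$ which commutes with taking adjoints, and $\langle\Delta y,y\rangle=\|fy-yf\|_2^2$. A self-adjoint element of its kernel commutes with $f$, and so do its spectral projections. The kernel is therefore $\C$, and the range is dense in the orthogonal complement of $\C$. As $E(x^*x-xx^*)$ is self-adjoint of trace $0$, there is a self-adjoint $y\in N^\omega$ with
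\[\|\Delta y+E(x^*x-xx^*)\|_2<\beta.\]

For $s>0$ we apply (\ref{rotation}) to $f$ and $sx+s^2fy(1-f)$. This gives projections of trace $\alpha$,
\[g_s=f+s(x+x^*)+s^2\big(fy(1-f)+(1-f)yf+x^*x-xx^*\big)+O(s^3).\]
Since $E(x)=0$, we have $\|E(g_s)-\alpha\|_2\leq\beta s^2$ for small $s$. By Theorem \ref{correction_theorem} there are $f_s\in\PP_\alpha^\omega$ with
\begin{equation}\|f_s-f-s(x+x^*)\|_2\leq s\sqrt{K\beta}+O(s^2).\label{curve}\end{equation}

Suppose that $f$ is rigid. Then for small $s$ we have $f_s=u_sfu_s^*$, where $u_s\in N^\omega$ is unitary and $\|u_s-1\|_2\rightarrow0$ as $s\rightarrow0$. From $fx^*=0$, $x^*f=x^*$ and $E(x)=0$ we obtain
\[\tau\big(x^*(f_s-f)u_s\big)=\tau\big(x^*(u_sf-fu_s)\big)=-\tau(x^*u_s)=0.\]
We insert (\ref{curve}), use $(x^*)^2=0$ and divide by $s$. This gives
\[|\tau(x^*xu_s)|\leq\|x\|_2\big(\sqrt{K\beta}+O(s)\big).\]
In the limit $\|x\|_2\leq\sqrt{K\beta}$, contrary to the choice of $\beta$.
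\end{proof}

\subsection{The Number of Classes}

\begin{theorem}\label{main_theorem}
Let $N\subset M$ be an extremal inclusion of II$_1$ factors of finite index $d$, with separable predual, and let $d\alpha(1-\alpha)>1$.
\begin{enumerate}
\item Every conjugacy class is meagre in $\PP_\alpha$.
\item Every non-empty open subset of $\PP_\alpha$ contains continuum many pairwise non-conjugate projections $f$ with $N_f=\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Part 1.} By Propositions \ref{case_one} and \ref{case_two} no element of $\PP_\alpha$ is rigid, so Lemma \ref{reduction_lemma} applies.

\textit{Part 2.} By Theorem \ref{generic_theorem} the open set has a dense $G_\delta$ subset $X$ on which $N_f=\C$. This is a non-empty Polish space, and each class meets it in a relatively meagre set. In particular $X$ has no isolated points. Conjugacy is an analytic subset of $X\times X$, so it has the Baire property, and it is meagre by the Kuratowski--Ulam theorem. By Mycielski's theorem, a meagre equivalence relation on such a space admits a Cantor set of pairwise inequivalent points. See \cite{Kechris}, Theorems 21.6, 8.41 and 19.1 for these three facts.
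\end{proof}

\begin{theorem}\label{prescribed_theorem}
Under the same hypotheses, every finite dimensional unital $*$-subalgebra $B$ of $N$ equals $N_f$ for some $f\in\PP_\alpha$. The group of automorphisms of $M$ which map $N$ onto $N$ has continuum many orbits on $\PP_\alpha$.
\end{theorem}

\begin{proof}
Let $e^i_{jk}$ be matrix units for the simple summands of $B$ and put $p_i=e^i_{11}$. We choose projections $f_i\in\PP_\alpha(p_iNp_i\subset p_iMp_i)$ one after the other. We ask that $\{f_i\}'\cap p_iNp_i=\C p_i$, and that for $l<i$ there be no $v\in N$ with
\[v^*v=p_l,\qquad vv^*=p_i,\qquad vf_lv^*=f_i.\]
Each $l$ excludes at most one conjugacy class, so the choice is possible by Lemma \ref{permanence} and Theorem \ref{main_theorem}. Let
\[f=\sum_{i,j}e^i_{j1}f_i\,e^i_{1j}.\]
Then $f\in\PP_\alpha$, $B\subseteq N_f$ and $p_iN_fp_i=\C p_i$. If $l<i$ and $v\in p_iN_fp_l$ is non-zero, then $v^*v$ and $vv^*$ are multiples of $p_l$ and $p_i$. A multiple of $v$ is then a partial isometry of the excluded kind. So $p_iN_fp_l=0$ for $i\neq l$, and $N_f=B$.

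An automorphism $\Phi$ of the inclusion preserves $\tau$ and maps $N_f$ onto $N_{\Phi(f)}$. Taking $B=\C p+\C(1-p)$, we get a different orbit for each value of $\tau(p)$ in $(0,1/2]$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Extremality cannot be omitted. For locally trivial inclusions of index greater than $4$, the set $\PP_\alpha$ is empty whenever (\ref{middle}) holds (\cite{Popa89}, Theorem 5.3).
\item Theorem \ref{generic_theorem} needs the inequality (\ref{middle}) to be strict. For $M=N\otimes M_2(\C)$, an element of $\PP_{1/2}$ has the form $f=\frac12(1+\sum a_i\otimes\sigma_i)$, where the $\sigma_i$ are the Pauli matrices and the $a_i\in N$ are self-adjoint. The equation $f^2=f$ forces the $a_i$ to commute, so $N_f$ contains a maximal abelian subalgebra of $N$.
\item We have not treated conjugacy at the end points $d\alpha(1-\alpha)=1$, nor for factors with non-separable predual.
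\end{enumerate}
\end{remark}

\end{document}
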